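\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\fp}{\mathrm{f.p.}\!}
\renewcommand{\Re}{\operatorname{Re}}
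\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\begin{document}

\title{Counting blowing-up solutions to the Gelfand problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count the solutions to the \emph{Gelfand problem}
$$\left\{\begin{array}{ll}-\Delta u=\la V(x)e^u&\text{in }\Om\subset\R^2\\u=0&\text{on }\pa\Om\end{array}\right.$$
which blow up, as $\la\to0$, at $N$ given points forming a degenerate critical point of the reduced functional. Their number never exceeds the Milnor number of the critical point, and we compute it exactly under a transversality condition. For $V\equiv1$ we show that any number of solutions can blow up at a single point of a suitable star-shaped domain, and that the Milnor bound is attained. The proofs rely on a reduction which captures all blowing-up solutions, and on the perturbation of an explicit solution in a strip.
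\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{Gelfand problem}
\begin{equation}\label{gel}
\left\{\begin{array}{ll}-\Delta u=\la V(x)e^u&\text{in }\Om\\u=0&\text{on }\pa\Om,\end{array}\right.
\end{equation}
in which $\Om\subset\R^2$ is bounded and smooth, $V\in C^\infty(\ol\Om)$ is positive and $\la>0$ is small. The equation governs conformal metrics of prescribed curvature \cite{kw} and the mean field limit of point vortices \cite{clmp}.

Let $G$ be the Dirichlet Green function of $-\Delta$ and let $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$. By \cite{bm,ns,li,mw}, large solutions with bounded mass concentrate, as $\la\to0$, at distinct points $\xi^0=(\xi_1^0,\dots,\xi_N^0)$ which form a critical point of the \emph{reduced functional}
\begin{equation}\label{F}
\F(\xi)=\sum_iH(\xi_i,\xi_i)+\sum_{i\ne j}G(\xi_i,\xi_j)+\frac1{4\pi}\sum_i\log V(\xi_i).
\end{equation}
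Conversely, such solutions exist at non-degenerate critical points \cite{bp} and at stable ones \cite{dkm,egp}. In the first case they are unique.

\begin{theorem}[\cite{bjly}; see also \cite{gg}]\label{known}
If $D^2\F(\xi^0)$ is invertible, two families of solutions blowing up at $\xi^0$ coincide for small $\la$.
\end{theorem}

Battaglia, Grossi and Pistoia \cite{bgp} proved that uniqueness can fail at a degenerate point. They take $N=1$ and $D^2\F(\xi^0)=0$, and assume that the leading Taylor term $\mathcal P$ of $\F-\F(\xi^0)$ has an isolated critical point. They then obtain one family for each stable solution of an equation $\n\mathcal P=\eta_0$. This is a lower bound, and it concerns a single blow-up point. It gives no multiplicity in simply connected domains when $\deg\mathcal P\ge4$, because $\eta_0$ then vanishes. It never applies to $V\equiv1$, because the Robin function $H(\xi,\xi)$ has negative Laplacian.

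Our aim is to count the solutions exactly and to remove these restrictions. We use the following terminology.

\begin{definition}\label{defblow}
A sequence $u_n$ of solutions to \eqref{gel}, with $\la=\la_n\to0$, \emph{blows up at} $\xi^0$ if it is locally bounded in $\ol\Om\setminus\{\xi_1^0,\dots,\xi_N^0\}$ and its supremum on every neighborhood of every $\xi_i^0$ tends to $+\infty$.

\emph{At most $K$ solutions} blow up at $\xi^0$ if there are no $K+1$ such sequences, with the same $\la_n$, which are pairwise distinct for every $n$.

\emph{Exactly $K$ solutions} blow up at $\xi^0$ if there are $K$ families $u^1_\la,\dots,u^K_\la$ blowing up at $\xi^0$, pairwise distinct for all small $\la$, and every sequence blowing up at $\xi^0$ satisfies $u_n\in\{u^1_{\la_n},\dots,u^K_{\la_n}\}$ for large $n$.
\end{definition}

Set
$$h_i(x)=\log V(x)+8\pi H(x,\xi_i)+8\pi\sum_{j\ne i}G(x,\xi_j),\qquad a_i=e^{h_i(\xi_i)},\qquad L_i=\Delta\log V(\xi_i),$$
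and
\begin{equation}\label{AB}
\A(\xi)=\frac\pi4\sum_ia_iL_i,\qquad
\B(\xi)=\fp\int_\Om Ve^{8\pi\sum_jG(\cdot,\xi_j)}+\frac\pi4\sum_ia_iL_i\Big(\log\frac8{a_i}-1\Big).
\end{equation}
The finite part $\fp\int_\Om$ is the constant $C_3$ in the expansion $\int_{\Om\setminus\bigcup_iB_s(\xi_i)}=C_1s^{-2}+C_2\log s+C_3+o(1)$ as $s\to0$. Our first result needs no non-degeneracy.

\begin{theorem}\label{red}
Let $\xi^0$ be a critical point of $\F$. There are a ball $\U$ centered at $\xi^0$ and, for small $\la$, functions $\F_\la\in C^\infty(\ol\U)$ and $u_{\la,\xi}\in C^\infty(\ol\Om)$, $\xi\in\U$, with the following properties.
\begin{enumerate}
\item[(i)] The map $\xi\mapsto u_{\la,\xi}$ sends the critical points of $\F_\la$ injectively to solutions of \eqref{gel}.
\item[(ii)] A sequence of solutions blows up at $\xi^0$ if and only if $u_n=u_{\la_n,\xi_n}$ for large $n$, where $\n\F_{\la_n}(\xi_n)=0$ and $\xi_n\to\xi^0$.
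\item[(iii)] There is a smooth function $\mathcal Q=O(|\n\F|^2)$ such that, in $C^k(\ol\U)$ for every $k$,
\begin{equation}\label{exp}
\F_\la=\F+\frac1{32\pi^2}\Big(\la\log\frac1\la\,\A+\la(\B+\mathcal Q)\Big)+O(\la^{11/10}).
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{known} is an immediate consequence. To treat degenerate points, recall that the \emph{Milnor number} of $\xi^0$ is $m=\dim\R[[\xi-\xi^0]]/(\n\F)$, where $(\n\F)$ is the ideal generated by the Taylor series of the first derivatives of $\F$. It equals $1$ exactly when $\xi^0$ is non-degenerate.

Let $\NN=\ker D^2\F(\xi^0)\ne\{0\}$, let $\Pi$ be the orthogonal projection onto $\NN$, and let $\NN'$ be any complement of $\NN$. For small $z\in\NN$, the condition $d\F(\xi^0+z+\psi(z))|_{\NN'}=0$ determines a small $\psi(z)\in\NN'$. We put
\begin{equation}\label{eta}
f(z)=\F(\xi^0+z+\psi(z)),\qquad
\eta=-\frac1{32\pi^2}\begin{cases}\Pi\n\A(\xi^0)&\text{if }\Pi\n\A(\xi^0)\ne0,\\\Pi\n\B(\xi^0)&\text{otherwise.}\end{cases}
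\end{equation}

\begin{definition}\label{defreg}
A vector $\eta\in\NN$ is \emph{regular} if there are $\gamma\in(0,1)$ and $c,C>0$ such that, for $z$ in a neighborhood of $0$ and small $\e>0$:
\begin{itemize}
\item $|z|\le C|\n f(z)|^\gamma$;
\item if $|\n f(z)-\e\eta|\le c\e$, then $D^2f(z)$ is invertible and $\|D^2f(z)^{-1}\|\le C\e^{\gamma-1}$.
\end{itemize}
The small solutions of $\n f(z)=\e\eta$ are then non-degenerate and tend to $0$ with $\e$. Hence their number $\nu(\eta)$ is finite and independent of $\e$.
\end{definition}

We can now state the counting theorem.

\begin{theorem}\label{count}
Let $\Om$, $V$ and $N$ be arbitrary and let $\xi^0$ be a critical point of $\F$.
\begin{enumerate}
\item[(i)] If the Milnor number $m$ is finite, at most $m$ solutions blow up at $\xi^0$.
\item[(ii)] If $\xi^0$ is degenerate and the vector $\eta$ in \eqref{eta} is regular, exactly $\nu(\eta)$ solutions blow up at $\xi^0$.
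\end{enumerate}
\end{theorem}

Regularity is a mild condition.

\begin{proposition}\label{reg}
\emph{(a)} Assume $f=f(0)+P+O(|z|^{d+2})$, where $P$ is homogeneous of degree $d+1\ge3$ and $\n P\ne0$ outside the origin. Then every regular value $\eta$ of $\n P$ is regular, and $\nu(\eta)=\#\{z:\n P(z)=\eta\}$.

\emph{(b)} If $m<\infty$, all vectors outside a proper algebraic cone of $\NN$ are regular.
\end{proposition}

\begin{example}
Let $\dim\NN=1$, $f=f(0)+bz^{d+1}+O(z^{d+2})$ and $b\eta\ne0$. If $d$ is odd there is exactly one solution, although $\xi^0$ is degenerate. If $d$ is even there are exactly two when $b\eta>0$, and none when $b\eta<0$.
\end{example}

\begin{remark}
In the setting of \cite{bgp}, where $\la=\rho^2$, the polynomial $\mathcal P$ is a positive multiple of $P$ and $\eta_0=-\frac12\n\A(\xi^0)$. So whenever $\eta_0$ is a regular value of $\n\mathcal P$, the lower bound of \cite{bgp} is the exact number. The persistence of all stable solutions also extends to our setting (Remark \ref{stable}). When $\eta_0=0$, the non-local term $\B$ takes over.
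\end{remark}

The first corollary shows that multiplicity occurs in every domain and for every number of points. The second is a converse to Theorem \ref{known}.

\begin{corollary}\label{anyK}
For every $\Om$, every $N$-tuple $\xi^0$ of distinct points and every $K\ge1$, there is $V$ such that exactly $K$ solutions blow up at $\xi^0$.
\end{corollary}

\begin{corollary}\label{converse}
If $\xi^0$ is a degenerate critical point of $\F$, there are potentials arbitrarily close to $V$ in $C^2(\ol\Om)$ for which exactly two solutions blow up at $\xi^0$.
\end{corollary}

Our last result concerns the classical case $V\equiv1$. There $\A=0$, and only the domain can be varied.

\begin{theorem}\label{const}
Let $V\equiv1$ and $N=1$. Let $m\ge1$ and $0\le K\le m$, with $m-K$ even. There is a bounded domain with real-analytic boundary, strictly star-shaped about $0$, such that $0$ is a critical point of the Robin function with Milnor number $m$ and exactly $K$ solutions blow up at $0$.
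\end{theorem}

Taking $K=m$ shows that Theorem \ref{count}(i) is optimal for every $m$. Moreover, ``star-shaped'' cannot be replaced by ``convex''. In a bounded convex domain the Robin function has only one critical point, which is non-degenerate \cite{cf}, and blow-up at several points is impossible \cite{gt}. We give no general formula when $\eta$ is not regular: in that case Theorem \ref{red} determines the number of solutions only implicitly.

Let us comment on the proofs and their sources. Instead of correcting a projected bubble, we solve for the logarithm of the density $\la Ve^u$, and we place the Lagrange multipliers inside the potential. Derivatives with respect to $\xi$ then cost no power of $\la$. The use of weighted spaces to remove the kernel of the linearized operator goes back to \cite{bp}. The quantities $\A$ and $\B$ appear, up to normalization, in the study of mean field equations \cite{cl,ccl,ef}, and \cite{ef} contains an analogous expansion of a reduced energy. What matters here is that \eqref{exp} holds in every $C^k$ and accounts for all solutions. Exact counts at degenerate points were obtained for the Schr\"odinger equation in \cite{gro}.

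Theorem \ref{const} requires control of arbitrarily many terms of the expansion in $\la$. We obtain it from Liouville's formula, used for \eqref{gel} in \cite{we,mo,ns}, and from an explicit solution in a strip. For the strip the reduced equation vanishes identically, and we show that its Taylor coefficients can be moved independently by deforming the boundary.

Sections 2, 3 and 4 contain the ansatz, the estimate of the error and the linear theory. Theorems \ref{red} and \ref{count} and the corollaries are proved in Section 5, and Theorem \ref{const} in Section 6. The Appendix collects the finite-dimensional facts.

\section{Ansatz of the solution}

In this section we introduce an auxiliary problem and rewrite it as a system.

\subsection{The auxiliary problem}

Fix $r>0$ such that the closed discs of radius $4r$ about the points $\xi_i^0$ are disjoint and contained in $\Om$. Put $B=B_r(0)$ and $\Om_0=\Om\setminus\bigcup_i\ol B_r(\xi_i^0)$. For $\xi$ in a small ball $\ol\U$ about $\xi^0$, choose diffeomorphisms $\Phi_\xi$ of $\ol\Om$, smooth in $\xi$, which equal $x\mapsto x+\xi_i-\xi_i^0$ on $B_{3r}(\xi_i^0)$ and the identity near $\pa\Om$.

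Let $\chi\in C_c^\infty(B_{2r}(0))$ equal $1$ on $B$, and set $\ell_i(x)=\chi(x-\xi_i)(x-\xi_i)$. We write $G\mu=\int_\Om G(\cdot,x')\mu(x')\,dx'$, and we look for $u$ and $c_1,\dots,c_N\in\R^2$ such that
\begin{equation}\label{aux}
u=G\mu,\qquad\mu=\la V\exp\Big(u-\sum_ic_i\cdot\ell_i\Big),\qquad\n\mu(\xi_i)=0\quad(i=1,\dots,N).
\end{equation}
If $c=(c_1,\dots,c_N)$ vanishes, then $u$ solves \eqref{gel}.

\subsection{The local and the global unknowns}

Let $U_\de(x)=\log\frac{8\de^2}{(\de^2+|x|^2)^2}$ be the standard bubble, and let
$$X=\Big\{\om\in C(\ol B):\ \|\om\|:=\sup|x|^{-3/2}|\om(x)|<\infty\Big\}.$$
Our unknown is $y=(\theta_i,c_i,\om_i,w)\in\R^N\times\R^{2N}\times X^N\times C(\ol\Om_0)$. It determines a density $\mu$ by
\begin{align*}
\mu_i(x):=\mu(\xi_i+x)&=e^{U_i(x)+\om_i(x)}\quad\text{in }B,\qquad U_i=U_{\de_i},\quad8\de_i^2=\la e^{\theta_i},\\
\mu&=\la V\exp\Big(w\circ\Phi_\xi^{-1}-\sum_ic_i\cdot\ell_i\Big)\quad\text{in }\Phi_\xi(\Om_0).
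\end{align*}
For functions on $B$ we use the operators
$$\Gamma f(x)=-\frac1{2\pi}\int_B\log|x-x'|f(x')\,dx',\qquad Tf=f-f(0)-\n f(0)\cdot x,\qquad\LL_\de\om=T\Gamma(e^{U_\de}\om).$$
We also set
$$f_i=e^{U_i}(e^{\om_i}-1),\qquad Z_i=(\log V+G\mu)(\xi_i+\cdot)-\Gamma\mu_i.$$

\subsection{The final system}

The functions $\Gamma e^{U_\de}$ and $U_\de$ are radial and have the same Laplacian in $B$. Evaluating at $0$ gives
$$\Gamma e^{U_\de}=U_\de-\log(8\de^2)+\Xi(\de),\qquad\Xi(\de)=\int_r^\infty\frac{8\de^2s\log s}{(\de^2+s^2)^2}\,ds=O(\de^2).$$
Therefore \eqref{aux} is equivalent to
\begin{equation}\label{sys}
\theta_i+c_i\cdot x+\om_i=Z_i+\Gamma f_i+\Xi(\de_i)\quad\text{in }B,\qquad w=(G\mu)\circ\Phi_\xi\quad\text{in }\Om_0.
\end{equation}
Define
$$c_i^0=\n h_i(\xi_i)=4\pi\n_{\xi_i}\F(\xi),\qquad\bar h_i=T[h_i(\xi_i+\cdot)],\qquad\tilde Z_i=Z_i-h_i(\xi_i+\cdot).$$
We split the first equation of \eqref{sys} into its constant part, its linear part and the rest. The system becomes
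\begin{equation}\label{sys2}
(\theta_i,\ c_i,\ \om_i-\LL_{\de_i}\om_i,\ w)=y_0(\xi)+\mathcal R(y,\xi,\la),
\end{equation}
where
\begin{align*}
y_0&=\Big(\log a_i,\ c_i^0,\ \bar h_i,\ 8\pi\sum_jG(\Phi_\xi(\cdot),\xi_j)\Big),\\
\mathcal R&=\Big((\tilde Z_i+\Gamma f_i)(0)+\Xi(\de_i),\ \n(\tilde Z_i+\Gamma f_i)(0),\\
&\qquad T\tilde Z_i+T\Gamma(f_i-e^{U_i}\om_i),\ \big(G\mu-8\pi\textstyle\sum_jG(\cdot,\xi_j)\big)\circ\Phi_\xi\Big).
\end{align*}

\section{Estimate of the error}

Here we bound $\mathcal R$ together with all its derivatives. We say that a function of $(y,\xi,\la)$, or of $(\xi,\la)$, is $O_*(\la^a)$ if it is smooth and if it and each of its derivatives with respect to $(y,\xi,\log\la)$ are $O(\la^a)$. The bounds are required to be uniform for $\xi\in\ol\U$ and for $y$ in bounded sets. On such sets every $\de_i$ is comparable to $\de:=\sqrt\la$.

\begin{proposition}\label{error}
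One has $\mathcal R=O_*(\la^{1/4})$. Moreover $\tilde Z_i=O_*(\la^{1/2})$ in $C^{1,1/2}(\ol B)$.
\end{proposition}

We begin with a weighted estimate.

\begin{lemma}\label{kernel}
Let $1<s<2$. If $|f|\le|x|^{s-2}$ in $B$, then $|T\Gamma f|\le C_s|x|^s$. Consequently, for $|b|\le1$ and $\om\in X$,
\begin{equation}\label{Lest}
|T\Gamma(be^{U_\de}\om)(x)|\le C_s\|\om\|\,\de^{3/2-s}|x|^s.
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $-2\pi T\Gamma$ is $\log|x-x'|-\log|x'|+x\cdot x'/|x'|^2$, which is homogeneous of degree $0$. For $|x|=1$ it is $O(|x'|^{-1})$ at the origin and $O(|x'|^{-2})$ at infinity, and it has a logarithmic singularity at $x'=x$. So it is absolutely integrable on $\R^2$ against $|x'|^{s-2}$, and the first claim follows by scaling. The second follows from $e^{U_\de}|x|^{3/2}\le8\de^{3/2-s}|x|^{s-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{error}]
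Derivatives with respect to $\theta_i$ and $\log\la$ multiply $e^{U_i}$ by bounded functions, and $\mu_i$ does not depend on $\xi$. Hence the bounds
$$|\mu_i|\le Ce^{U_i},\qquad|f_i|\le Ce^{U_i}|x|^{3/2},\qquad|f_i-e^{U_i}\om_i|\le Ce^{U_i}|x|^3\le C\de^{3/2}|x|^{-1/2}$$
hold for all derivatives of the left-hand sides as well. Integration and Lemma \ref{kernel} give
\begin{gather*}
\int_B\mu_i=8\pi+O_*(\de^{3/2}),\qquad\int_B|x|e^{U_i}=O(\de),\qquad\Gamma f_i(0)=O_*(\de),\\
\n\Gamma f_i(0)=O_*(\de^{1/2}),\qquad T\Gamma(f_i-e^{U_i}\om_i)=O_*(\de^{3/2})\ \text{ in }X.
\end{gather*}
Clearly $\Xi(\de_i)=O_*(\de^2)$.

On $\Om_0$ we have $\mu\circ\Phi_\xi=O_*(\la)$ in $L^\infty$. The pull-back of $\Delta$ by $\Phi_\xi$ has coefficients which are smooth in $\xi$. So this part of $\mu$ contributes $O_*(\la)$ to $(G\mu)\circ\Phi_\xi$ in $W^{2,4}(\Om)\subset C^{1,1/2}(\ol\Om)$.

The densities $\mu_j$ enter $Z_i$ through the smooth kernels $H(\xi_i+x,\xi_i+x')$ and $G(\xi_i+x,\xi_j+x')$, $j\ne i$. Replacing each $\mu_j$ by a point mass $8\pi$ at the origin costs $O_*(\de)$. This proves the claim on $\tilde Z_i$. Note also that $T$ maps $C^{1,1/2}(\ol B)$ boundedly into $X$.

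Finally, $G(\Phi_\xi(x),\xi_j+x')+\frac1{2\pi}\log|x-\xi_j^0-x'|$ is smooth in $(x,x',\xi)$. For $x\in\Om_0$ and $|x'|\le r/2$, the logarithm differs from its value at $x'=0$ by $O(|x'|)$. For $|x'|>r/2$ we have $\mu_j=O_*(\la)$. Hence the last component of $\mathcal R$ is $O_*(\de)$.
\end{proof}

\section{Linear theory}

We now invert $I-\LL_\de$, solve \eqref{sys2}, and show that no blowing-up solution is missed.

\begin{lemma}\label{lin}
Let $\de_n\to0$, and let $b_n$ be uniformly bounded functions on $B$ with $b_n(\de_n\,\cdot)\to1$ locally uniformly. Then, for large $n$,
$$\|\om\|\le C\|\om-T\Gamma(b_ne^{U_{\de_n}}\om)\|\qquad\text{for all }\om\in X.$$
In particular, $I-\LL_\de$ has a uniformly bounded inverse on $X$ for small $\de$.
\end{lemma}

\begin{proof}
Suppose that $\|\om_n\|=1$ and $\|\om_n-\tilde\om_n\|\to0$, where $\tilde\om_n=T\Gamma(b_ne^{U_{\de_n}}\om_n)$. Pick $x_n\ne0$ with $|\tilde\om_n(x_n)|\ge\frac12|x_n|^{3/2}$. By \eqref{Lest} with $s=\frac54$ and $s=\frac74$, the ratio $|x_n|/\de_n$ stays in a compact subset of $(0,\infty)$. By elliptic estimates, a subsequence of $\de_n^{-3/2}\tilde\om_n(\de_n\,\cdot)$ converges locally uniformly to some $v\not\equiv0$ with
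$$\Delta v+\frac{8v}{(1+|x|^2)^2}=0\quad\text{in }\R^2,\qquad|v|\le C|x|^{3/2}.$$
The $k$-th angular Fourier coefficient of $v$ is a multiple of the regular solution $|x|^k\big(k+\frac{1-|x|^2}{1+|x|^2}\big)$. The bound near $0$ excludes $k=0,1$, and the bound at infinity excludes $k\ge2$. This is a contradiction.

Since $\Gamma$ maps $L^\infty(B)$ compactly into $C^{1,1/2}(\ol B)$, the operator $\LL_\de$ is compact on $X$. The last claim follows.
\end{proof}

\begin{proposition}\label{fix}
For small $\la$ and $\xi\in\ol\U$, system \eqref{sys2} has a solution $y(\la,\xi)=O_*(1)$ such that
\begin{equation}\label{fixest}
(\theta_i,c_i,\om_i-\LL_{\de_i}\om_i,w)=y_0(\xi)+O_*(\la^{1/4}),\qquad|\om_i-\bar h_i|\le C\de^{1/4}|x|^{5/4}.
\end{equation}
Given a bounded set, every solution in it equals $y(\la,\xi)$ once $\la$ is small enough.
\end{proposition}

\begin{proof}
Take the left-hand side $\hat y$ of \eqref{sys2} as the new unknown. By \eqref{Lest} with $s=\frac32$, we have $\LL_{\de_i}=O_*(1)$ in operator norm. By Lemma \ref{lin}, the change of unknown and its inverse are then $O_*(1)$.

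The system now reads $\hat y=y_0(\xi)+O_*(\la^{1/4})$. The right-hand side is a contraction of the unit ball about $y_0(\xi)$, and for small $\la$ it maps any given bounded set into that ball. This gives existence and uniqueness. Differentiating the equation gives the bounds on the derivatives. The last estimate follows from \eqref{Lest} with $s=\frac54$.
\end{proof}

We denote by $u_{\la,\xi}$ the corresponding solution of \eqref{aux}. By elliptic regularity, $u_{\la,\xi}$ and $\mu$ are jointly smooth in $(x,\la,\xi)$.

For the converse we need the following known result.

\begin{lemma}[\cite{bm,chenli,li}]\label{Li}
Let $u_n$ blow up at $\xi^0$, let $\mu_n=\la_nVe^{u_n}$, and let $\xi_{n,i}$ be a maximum point of $\mu_n$ in $\ol B_{2r}(\xi_i^0)$. Then $\xi_{n,i}\to\xi_i^0$, and $\mu_n$ converges weakly to the sum of point masses $8\pi$ at the $\xi_i^0$. Write $\mu_n(\xi_{n,i}+\cdot)=\exp(U_{\de_{n,i}}+\om_{n,i})$ with $\om_{n,i}(0)=0$. Then $\de_{n,i}\to0$, the functions $\om_{n,i}$ are uniformly bounded in $B$, and $\om_{n,i}(\de_{n,i}\,\cdot)\to0$ locally uniformly.
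\end{lemma}

The quoted results apply to $u_n+\log\la_n$. This function has bounded oscillation on circles about $\xi_i^0$, and it has bounded mass by Green's formula. The pointwise estimate of \cite{li} is centered at the maximum point of $u_n$. It forces $\xi_{n,i}$ to lie within $O(\de_{n,i})$ of that point, so it can be recentered at $\xi_{n,i}$.

\begin{lemma}\label{complete}
In the situation of Lemma \ref{Li}, for large $n$ one has $u_n=u_{\la_n,\xi_n}$ and $c(\la_n,\xi_n)=0$.
\end{lemma}

\begin{proof}
The function $u_n$ solves \eqref{aux} with $\xi=\xi_n$ and $c=0$, so it yields a solution $y_n$ of \eqref{sys}. By Proposition \ref{fix} it is enough to show that $y_n$ is bounded. We drop the index $n$.

The component $w$ is bounded by Definition \ref{defblow}. The mass is bounded and $\mu=O(\la)$ outside the discs, so $Z_i$ is bounded in $C^{1,1/2}(\ol B)$. Applying $T$ to \eqref{sys} gives
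$$\om_i-T\Gamma(be^{U_i}\om_i)=TZ_i,\qquad b=\frac{e^{\om_i}-1}{\om_i}.$$
By Lemmas \ref{Li} and \ref{lin}, $\om_i$ is bounded in $X$. Then $\Gamma f_i(0)\to0$, and \eqref{sys} at $x=0$ shows that $\theta_i$ is bounded.
\end{proof}

\section{Finite-dimensional problem and conclusion}

It remains to study the equation $c(\la,\xi)=0$. Let $\mu$ be the density given by Proposition \ref{fix}, and define
$$E(\la,\xi)=\frac12\int_\Om\mu\,G\mu-\int_\Om\mu\Big(\log\frac\mu{\la V}-1\Big).$$

\begin{proposition}\label{energy}
One has $\n_\xi E=(8\pi I+O_*(\la^{1/4}))\,c$. Moreover, for a suitable constant $C_0$, the function $\F_\la=\frac1{32\pi^2}(E-8\pi N\log\la-C_0)$ satisfies \eqref{exp}.
\end{proposition}

We shall obtain $E$ by integrating the mass with respect to $\log\la$. Put
$$\Sigma=\sum_ic_i^0\cdot\ell_i,\qquad\mu_0=V\exp\Big(8\pi\sum_jG(\cdot,\xi_j)-\Sigma\Big),\qquad b_i=\int_\Om\ell_i\mu.$$
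Note that $\mu_0(\xi_i+x)=a_ie^{\bar h_i(x)}|x|^{-4}$ in $B$.

\begin{lemma}\label{mass}
One has $b_i=O_*(\la)$. Moreover, uniformly in $\xi$,
\begin{align*}
b_i&=\la\ \fp\int_\Om\ell_i\mu_0+O(\la^{9/8}),\\
\int_\Om\mu&=8\pi N+\la\log\frac1\la\,\A+\la\Big(\fp\int_\Om\mu_0+\frac\pi4\sum_ia_iL_i\Big(\log\frac8{a_i}-2\Big)\Big)+O(\la^{9/8}).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{fixest}, $8\de_i^2=\la a_i(1+O(\la^{1/4}))$, and $\mu=\la\mu_0+O(\la^{5/4})$ outside the discs. In an integral over $B$ against a function which is $O(|x|)$, replacing $\mu_i$ by $e^{U_i+\bar h_i}$ costs
$$O\Big(\de^{1/4}\int_Be^{U_i}|x|^{9/4}\Big)=O(\de^{9/4}).$$
By symmetry $\int_Bx\mu_i=\int_Bxf_i$. This is $O_*(\de^2)$, and it equals
$$8\de_i^2\int_B\frac{x(e^{\bar h_i}-1)}{|x|^4}+O(\de^{9/4}).$$
The claims on $b_i$ follow.

Let $M_i=\int_B\mu_i$. In $B$ we have $\n\mu_i=\mu_i(\n Z_i+\n\Gamma\mu_i-c_i)$. By symmetrization, $\int_B\mu_i\,x\cdot\n\Gamma\mu_i=-M_i^2/(4\pi)$. Integrating $x\cdot\n\mu_i$ by parts, we get the Poho\v zaev identity
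$$\frac{M_i^2}{4\pi}-2M_i=\int_B\mu_i\,x\cdot(\n Z_i-c_i)-r\int_{\pa B}\mu_i.$$
Its left-hand side is $2(M_i-8\pi)+O(\de^3)$. By Proposition \ref{error} and \eqref{fixest},
$$\n Z_i(x)-c_i=\n\bar h_i(x)+\big(\n Z_i(0)-c_i\big)+O(\de|x|^{1/2}),\qquad\n Z_i(0)-c_i=O(\de^{1/2}).$$
Since $\int_Bx\mu_i=O(\de^2)$, the last two terms of the first formula contribute $O(\de^{5/2})$. Thus
\begin{align*}
M_i-8\pi&=\frac12\int_Be^{U_i}\,x\cdot\n(e^{\bar h_i}-1)-\frac r2\int_{\pa B}e^{U_i+\bar h_i}+O(\de^{9/4})\\
&=-\frac{8\pi\de_i^2}{r^2}+\int_B(e^{\bar h_i}-1)\,e^{U_i}\frac{|x|^2-\de_i^2}{|x|^2+\de_i^2}+O(\de^{9/4}).
\end{align*}
The quadratic Taylor term $q_i$ of $\bar h_i$ has mean $L_i|x|^2/4$ on circles. Also, $\int_0^R\frac{t(t-1)}{(1+t)^3}\,dt=\log R-2+O(1/R)$. Treating $q_i$ and $e^{\bar h_i}-1-q_i=O(|x|^3)$ separately, we find
\begin{align*}
M_i-8\pi&=8\de_i^2\Big(-\frac\pi{r^2}+\frac{\pi L_i}4\Big(\log\frac{r^2}{\de_i^2}-2\Big)+\int_B\frac{e^{\bar h_i}-1-q_i}{|x|^4}\Big)+O(\de^{9/4})\\
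&=\la a_i\Big(\fp\int_B\frac{e^{\bar h_i}}{|x|^4}+\frac{\pi L_i}4\Big(\log\frac8{\la a_i}-2\Big)\Big)+O(\la^{9/8}).
\end{align*}
Summing over $i$ and adding the mass outside the discs completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
By \eqref{aux}, $G\mu-\log\frac\mu{\la V}=\sum_ic_i\cdot\ell_i$. Hence
$$\pa_{\xi_j}E=\sum_ic_i\cdot\int_\Om\ell_i\,\pa_{\xi_j}\mu,\qquad\la\pa_\la E=\int_\Om\mu+\sum_ic_i\cdot\la\pa_\la b_i.$$
The matrix $\int_\Om\ell_i\,\pa_{\xi_j}\mu$ equals $\pa_{\xi_j}b_i$ if $i\ne j$, and $\pa_{\xi_i}b_i+\int_\Om\mu\,D\ell_i$ if $i=j$. Since $\int_\Om\mu\,D\ell_i=8\pi I+O_*(\la^{1/4})$, the first claim follows. In particular $\n_\xi E$ is bounded in every $C^k$ and converges to $32\pi^2\n\F$.

Next, $\la\pa_\la c_i=O(\la^{1/4})$, so
$$\la\pa_\la\Big(E-\sum_ic_i\cdot b_i\Big)=\int_\Om\mu+O(\la^{5/4}).$$
We insert Lemma \ref{mass} and integrate, using $\int_0^\la\log\frac1t\,dt=\la\log\frac1\la+\la$. For some function $E_0(\xi)$ we obtain
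$$E=8\pi N\log\la+E_0+\la\log\frac1\la\,\A+\la(\B+\mathcal Q)+O(\la^{9/8}),$$
where
$$\mathcal Q=\fp\int_\Om Ve^{8\pi\sum_jG(\cdot,\xi_j)}\big((1+\Sigma)e^{-\Sigma}-1\big).$$
The functional $\phi\mapsto\fp\int_B\phi|x|^{-4}$ is continuous on $C^3(\ol B)$. So $\B$ and $\mathcal Q$ are smooth, and $\mathcal Q=O(|c^0|^2)=O(|\n\F|^2)$. The convergence of the gradients gives $E_0=32\pi^2\F+C_0$.

The remainder in \eqref{exp} is therefore $O(\la^{9/8})$ in $C^0$ and bounded in every $C^l$. The inequality $\|\phi\|_{C^k}\le C\|\phi\|_{C^0}^{1-k/l}\|\phi\|_{C^l}^{k/l}$, with $l$ large, gives \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Proposition \ref{energy} gives (iii), and it shows that $\n\F_\la(\xi)=0$ if and only if $c=0$. Statement (ii) follows from Lemma \ref{complete} and \eqref{fixest}.

For injectivity, suppose that two critical points $\xi,\xi'$ give the same solution, and hence the same density $\mu$. Since $\mu(\xi_i')\ge1/(C\la)$ and $\mu_i\le Ce^{U_i}$, we have $|\xi_i'-\xi_i|\le C\de_i$. By elliptic estimates, $\om_i(\de_i\,\cdot)\to0$ in $C^2_{\rm loc}$. So $\xi_i$ is the only critical point of $\mu$ within that distance, and $\xi'=\xi$.
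\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Statement (i) follows from Theorem \ref{red} and Lemma \ref{milnor}.

For (ii), put $\tau=\la\log\frac1\la$. Let $\e=\tau$ in the first case of \eqref{eta} and $\e=\la$ in the second. Define $\psi_\la$ and $f_\la$ from $\F_\la$ in the way $\psi$ and $f$ were defined from $\F$. The critical points of $\F_\la$ near $\xi^0$ correspond bijectively to those of $f_\la$ near $0$, and $\n f_\la(z)=\Pi\n\F_\la(\xi^0+z+\psi_\la(z))$.

By \eqref{exp}, both $\psi_\la-\psi$ and $\n f_\la-\n f$ are $O(\tau)$ in $C^1$. Since $\Pi D^2\F(\xi^0)=0$ and $\n\mathcal Q(\xi^0)=0$,
$$\n f_\la(0)=\Pi\n\F_\la(\xi^0)+O(\tau^2)=-\e\eta+o(\e).$$
Therefore
\begin{equation}\label{final}
\n f_\la=\n f-\e\eta+e_\la,\qquad|e_\la(z)|\le o(\e)+C\tau|z|,\qquad\|De_\la\|\le C\tau.
\end{equation}
Let $z$ be a zero of $\n f-\e\eta+se_\la$, with $s\in[0,1]$, in a fixed small ball. Then $|\n f(z)|\le C\tau$, so $|z|\le C\tau^\gamma$ and $e_\la(z)=o(\e)$. By Definition \ref{defreg},
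$$\|D^2f(z)^{-1}De_\la(z)\|\le C\e^{\gamma-1}\tau\to0.$$
So along this homotopy all zeros are non-degenerate and stay away from the boundary of the ball. Their number is thus constant in $s$, and it equals $\nu(\eta)$. They tend to $0$ with $\la$, and Theorem \ref{red} concludes the proof.
\end{proof}

\begin{remark}\label{stable}
Let $f$ be as in Proposition \ref{reg}(a). Estimate \eqref{final} does not use the regularity of $\eta$. It gives $\e^{-1}\n f_\la(\e^{1/d}z)\to\n P(z)-\eta$ locally uniformly. Hence each solution of $\n P=\eta$ which persists under $C^0$ perturbations produces its own family.
\end{remark}

\begin{proof}[Proof of Corollary \ref{anyK}]
For $K=1$, choose $V$ so that $\xi^0$ is a non-degenerate critical point. Let now $K\ge2$ and write $\xi=(\xi_1,\xi')$.

Choose $\log V$ near $\xi_2^0,\dots,\xi_N^0$ so that $\F(\xi_1^0,\cdot)$ has a non-degenerate critical point at $(\xi^0)'$. This point continues to a critical point $\xi'(\xi_1)$ of $\F(\xi_1,\cdot)$, which does not depend on the values of $V$ near $\xi_1^0$. We can therefore choose those values so that, in complex notation,
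$$\F(\xi_1,\xi'(\xi_1))=\Re(\xi_1-\xi_1^0)^{K+1}.$$
Then $z\mapsto z_1$ is an isomorphism from $\NN$ onto $\R^2$. With $\NN'=\{z_1=0\}$ we have $f(z)=\Re z_1^{K+1}$. Every $\eta\ne0$ is a regular value of $\n f$ with exactly $K$ preimages.

If $\eta=0$, add to $V$ a function $\phi\ge0$ supported away from the points $\xi_i^0$. Near $\xi^0$ this changes neither $\F$ nor $\A$. For $v\in\NN\setminus\{0\}$, it changes $\pa_v\B(\xi^0)$ by
$$8\pi\int_\Om\phi\,e^{8\pi\sum_jG(\cdot,\xi_j^0)}\sum_jv_j\cdot\n_{\xi_j}G(\cdot,\xi_j^0).$$
The last sum is unbounded near $\xi_1^0$, so a suitable $\phi$ makes $\eta\ne0$. Now apply Theorem \ref{count}(ii) and Proposition \ref{reg}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
Choose $v\in\NN\setminus\{0\}$ with the least number of non-zero components $v_i\in\R^2$. Let $S$ be the block diagonal matrix whose blocks are the orthogonal projections onto $v_i^\perp$. By minimality, $\NN\cap\ker S=\R v$.

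For small $s>0$, the kernel of $D^2\F(\xi^0)+sS$ is $\R v$. Otherwise, a limit $v'$ of unit kernel vectors orthogonal to $v$ would lie in $\NN$ and satisfy $\langle Sv',v'\rangle=0$, which is impossible. So a small quadratic change of $\log V$ near the points reduces us to the case $\NN=\R v$.

Fix $i$ with $v_i\ne0$. Near $\xi_i^0$, add to $\log V$ a homogeneous cubic polynomial $p(x-\xi_i^0)$. If it is cut off on a small disc, this change is small in $C^2$. It changes $\pa_v\A(\xi^0)$ by $\frac\pi4a_i\pa_{v_i}\Delta p$, and it changes $\pa_v^3f(0)=D^3\F(\xi^0)[v,v,v]$ by $\frac1{4\pi}\pa^3_{v_i}p$. These two functionals of $p$ are independent, as harmonic cubics show. So we can arrange that $\pa_v\A(\xi^0)<0<\pa^3_vf(0)$. Then $\n P=\eta$ has exactly two solutions, both non-degenerate.
\end{proof}

\section{The case of a constant potential}

This section contains the proof of Theorem \ref{const}. Its notation is independent of Sections 2--5. We write $z=x+iy$, $\DD=\{|z|<1\}$ and $S=\{|y|<\pi/2\}$. The Green function of $S$ with pole at $0$ is $G_S=\frac1{2\pi}\log|\coth(z/2)|$, and $\mathbf G:L^\infty(S)\to C^{1/2}(\ol S)$ is the Green operator of $S$.

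\subsection{The domains}

Let $\mathbf Q$ be the space of real polynomials in $w=\tanh(z/2)$ which vanish at $w=\pm1$. Each $q\in\mathbf Q$ satisfies $\|q\|:=\sup_Se^{|x|}|q|<\infty$. For $\|q\|\le\frac12$ and $\alpha\in[0,1]$, define $g$ and $V$ on $\ol S$ by
$$g(0)=0,\qquad g'=\frac1{1+q+\alpha\cosh z},\qquad V=|g'|^2.$$
Since $\Re\cosh z\ge0$, we have $\Re g'>0$ and $|g'|\le C(1+\alpha|\cosh z|)^{-1}$. Hence, for $q$ in a finite-dimensional subspace, $g'$ and each of its derivatives in $(z,q)$ are bounded uniformly in $\alpha$.

\begin{lemma}\label{domain}
If $\|q\|$ and $\alpha>0$ are small, then $g$ maps $S$ conformally onto a bounded domain $\Om$ with real-analytic boundary. This domain is symmetric about the real axis and strictly star-shaped about $0$.
\end{lemma}

\begin{proof}
In the variable $w\in\DD$ we have
$$\frac{dg}{dw}=\frac2{(1-w^2)(1+q)+\alpha(1+w^2)},$$
which is holomorphic and non-zero on $\ol\DD$. Write $g(x+i\pi/2)=X(x)+iY(x)$. Then $0<X'\le2$ and $Y=\int_0^{\pi/2}\Re g'(x+iy)\,dy>0$. So the image of $\pa\DD$ is an analytic Jordan curve made of two symmetric graphs, and $g$ is conformal onto its interior.

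At the two points on the real axis, the curve is vertical by symmetry. Elsewhere, strict star-shapedness means $X'Y-XY'>0$, that is,
$$(1+\Re q)\,Y+X\,(\Im q+\alpha\sinh x)>0.$$
We have $X(0)=O(\|q\|)$, because $\cosh z$ is real on the imaginary axis. If $\alpha|\sinh x|\le1$, then $Y$ is bounded below by an absolute positive constant, while the second term is at least $-C\|q\|$. If $\alpha|\sinh x|>1$, both factors of the second term have the sign of $x$.
\end{proof}

The solutions of $-\Delta u=\la e^u$ in $\Om$ with $u=0$ on $\pa\Om$ correspond, through $v=u\circ g$, to the bounded solutions of
\begin{equation}\label{strip}
-\Delta v=\la Ve^v\quad\text{in }S,\qquad v=0\quad\text{on }\pa S.
\end{equation}
Indeed, the two points $g(\pm\infty)$ are removable for bounded solutions.

\subsection{The reduced equation}

Since $\log V$ is harmonic, the reduction can be made smooth in $\la$ up to $\la=0$. Let $q$ range in a small ball of a finite-dimensional subspace of $\mathbf Q$, and put $V_t=V(\cdot+t)$ for $t\in\R$.

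\begin{lemma}\label{bif}
There is a smooth function $c(t,\la)=c(t,\la;q,\alpha)$, defined for $(t,\la)$ in a fixed neighborhood of $(0,0)$, with the following properties.
\begin{enumerate}
\item[(i)] One has $c(t,0)=\pa_x\log V(t)$. As $\alpha\to0$, $c(\cdot\,;\alpha)\to c(\cdot\,;0)$ in every $C^k$ norm in $(t,\la,q)$.
\item[(ii)] For $\la>0$ there is a bounded function $v_{t,\la}$, even in $y$ and smooth in $q$, which solves
\begin{equation}\label{auxS}
-\Delta v=\mu:=\la V_t\exp(v-cx\mathbf 1_\DD)\quad\text{in }S,\qquad v=0\quad\text{on }\pa S.
\end{equation}
As $\la\to0$, one has $v_{t,\la}(0)\to\infty$ and $v_{t,\la}\to8\pi G_S$ uniformly away from $0$. The origin is the only critical point of $\mu$ in a fixed real interval about $0$.
\item[(iii)] Fix $q$ and $\alpha$. Let $v_n$ be bounded solutions of \eqref{strip}, with $\la_n\to0$, which are even in $y$ and uniformly bounded outside each neighborhood of $0$. Assume that $v_n\to8\pi G_S$ in $C^2_{\rm loc}(S\setminus\{0\})$. Assume also that $\mu_n=\la_nVe^{v_n}$ has real critical points $t_n\to0$ with $\mu_n(t_n)\to\infty$. Then, for large $n$, $c(t_n,\la_n)=0$ and $v_n(\cdot+t_n)=v_{t_n,\la_n}$.
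\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0=\log g'(\cdot+t)+2\log(z\coth(z/2))$, so that $8\pi G_S=2\Re h_0-\log V_t-4\log|z|$ in $\DD$. There are two unknowns. The first is $W\in C^{1/2}(\ol S)$, bounded and even in $y$. The second is $j\in C^{1/2}(\ol\DD)$, holomorphic in $\DD$ and real on the real axis. Put $h=h_0+j$ and $c=2h'(0)$. Define $\de^2$, $k$ and $p$ by
$$8\de^2=\la e^{2h(0)},\qquad k'=-\frac{e^{h-h(0)-h'(0)z}}{z^2},\qquad k=\frac1z+O(z),\qquad p=-2\log(1+\de^2|k|^2).$$
In $\DD\setminus\{0\}$ we have $-\Delta p=8\de^2|k'|^2/(1+\de^2|k|^2)^2$.

Let $\zeta\in C_c^\infty(\DD)$ be radial and equal to $1$ for $|z|\le\frac12$. Consider the system
\begin{equation}\label{sysS}
\begin{cases}W=\mathbf G\big[-\mathbf 1_\DD\,\Delta((1-\zeta)p)+\mathbf 1_{S\setminus\DD}\,\la V_te^{8\pi G_S+W}\big],\\
2\Re j=W-p\quad\text{on }\pa\DD.\end{cases}
\end{equation}
It involves $k$ and $k'$ only on $\{\frac12\le|z|\le1\}$, and it makes sense for small $\la$ of either sign. The Schwarz integral, which recovers $j$ from $\Re j|_{\pa\DD}$, is bounded on $C^{1/2}$. Substituting the first equation into the second, we can therefore write \eqref{sysS} as $(W,j)=\la\Psi(W,j,t,\la,q)$. On the unit ball, $\Psi$ and each of its derivatives are bounded uniformly in $\alpha$.

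By contraction there is a unique solution in the unit ball. It is $O(\la)$, and it is smooth in $(t,\la,q)$ with bounds uniform in $\alpha$. At $\la=0$ it vanishes, so $c(t,0)=2h_0'(0)=\pa_x\log V(t)$. As $\alpha\to0$, the solutions converge locally uniformly along subsequences. By dominated convergence, the limit solves \eqref{sysS} with $\alpha=0$. Uniqueness and the uniform bounds give (i).

For $\la>0$ set $v=8\pi G_S+W+\zeta p$. By \eqref{sysS}, $W-(1-\zeta)p$ is harmonic in $\DD$ and equals $2\Re j$ there. So in $\DD$
$$v=2\Re h-\log V_t-4\log|z|+p.$$
This function is smooth at $0$, and
$$\la V_te^{v-cx}=\frac{8\de^2|k'|^2}{(1+\de^2|k|^2)^2}=-\Delta v\quad\text{in }\DD.$$
Hence $v$ solves \eqref{auxS}. With $F=1/k=z+O(z^3)$, the function $\mu^{-1/2}$ is proportional to $(\de^2+|F|^2)/|F'|$ near $0$. The $x$-derivative of this expression on the real axis is $2x+O(\de^2|x|+|x|^3)$. This proves (ii).

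For (iii), translate by $t_n$ and write $\mu_n(0)=8/\de_n^2$. We use Liouville's formula for the equation $-\Delta\log\mu_n=\mu_n$. It states that $Q_n=\mu_n^{1/2}\pa_z^2\mu_n^{-1/2}$ is holomorphic and, since $\n\mu_n(0)=0$, that
$$\mu_n=\frac{8\de_n^2}{(|\psi_1|^2+\de_n^2|\psi_2|^2)^2}.$$
Here $\psi_1,\psi_2$ solve $\psi''=Q_n\psi$ with $\psi_1(0)=\psi_2'(0)=0$ and $\psi_1'(0)=\psi_2(0)=1$.

Let $\psi=ze^{-(h_0-h_0(0))/2}$, with $t=0$ in $h_0$. Near the circle $|z|=\frac54$, the functions $\mu_n/\la_n$ converge in $C^2$ to $e^{2h_0(0)}|\psi|^{-4}$. So $Q_n\to\psi''/\psi$ on this circle, and inside it by the maximum principle. It follows that $\psi_1\to\psi$ and that $\psi_2$ is bounded. Comparing values on $\pa\DD$ gives $8\de_n^2/\la_n\to e^{2h_0(0)}$.

Thus $h=\frac12\log(8\de_n^2/\la_n)-2\log(\psi_1/z)$ is well defined on $\ol\DD$. It satisfies $h'(0)=0$, it corresponds to $k=\psi_2/\psi_1$, and $j=h-h_0\to0$ in $C^{1/2}(\ol\DD)$. With $W=v_n-8\pi G_S-\zeta p$, the pair $(W,j)$ solves \eqref{sysS}. The first equation gives $W=O(\la_n)$, and uniqueness concludes the proof.
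\end{proof}

The heart of the matter is that the Taylor coefficients of $c$ can be prescribed.

\begin{proposition}\label{jets}
Let $\Theta(t,\la)$ be a real polynomial of degree at most $m$. There are $\sigma>0$, and arbitrarily small $\|q\|$ and $\alpha>0$, such that
$$c(t,\la;q,\alpha)=\sigma\Theta(t,\la)+O\big((|t|+|\la|)^{m+1}\big).$$
\end{proposition}

\subsection{An explicit solution in the strip}

For $q=0$ and $\alpha=0$, problem \eqref{strip} can be solved explicitly, using the Jost solutions of the one-soliton Schr\"odinger operator. For small $\la>0$, define a small $\beta>0$ and $\kappa$ near $1$ by
$$\la=\frac{2\beta^2}{\cosh^2(\beta\pi/2)},\qquad\kappa\cot\frac{\kappa\pi}2=\beta\tanh\frac{\beta\pi}2.$$
Then $\beta^2$ and $\kappa$ are analytic functions of $\la$ near $0$, and $\kappa=1-\la/2+O(\la^2)$. Set
$$\Lambda_\kappa(x)=\frac{\kappa\sin(\kappa\pi/2)}{\cosh\kappa x+\cos(\kappa\pi/2)}.$$

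\begin{lemma}\label{soliton}
Let $q=0$ and $\alpha=0$. For small $\la>0$, one has $c(t,\la)=0$, and $v=v_{t,\la}$ does not depend on $t$. Moreover, $v_x$ and its derivatives decay exponentially, and
$$-v_y(x,\pi/2)=2\beta\tanh(\beta\pi/2)+4\Lambda_\kappa(x).$$
\end{lemma}

\begin{proof}
The functions $\psi_\pm=e^{\pm i\beta z/2}\big(\kappa\tanh(\kappa z/2)\mp i\beta\big)$ are holomorphic on $\ol S$. Their Wronskian is the constant $-i\beta(\kappa^2+\beta^2)$. Let $\mathcal D=\frac12(|\psi_+|^2+|\psi_-|^2)>0$. By Liouville's formula, $\mu=2\beta^2(\kappa^2+\beta^2)^2\mathcal D^{-2}$ solves $-\Delta\log\mu=\mu$.

We have
$$\Big|\tanh\frac{\kappa z}2\Big|^2=1-\frac{2\cos\kappa y}{\cosh\kappa x+\cos\kappa y},\qquad\Im\tanh\frac{\kappa z}2=\frac{\sin\kappa y}{\cosh\kappa x+\cos\kappa y}.$$
Therefore
$$\mathcal D=(\kappa^2+\beta^2)\cosh\beta y-\frac{2\kappa\,\omega(y)}{\cosh\kappa x+\cos\kappa y},$$
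where $\omega(y)=\kappa\cosh\beta y\cos\kappa y-\beta\sinh\beta y\sin\kappa y$. The choice of $\kappa$ means that $\omega(\pm\pi/2)=0$. The choice of $\beta$ then gives $\mu=\la$ on $\pa S$. So
$$v=\log\frac\mu\la=-2\log\frac{\mathcal D}{(\kappa^2+\beta^2)\cosh(\beta\pi/2)}$$
is a bounded solution of \eqref{strip} with $V\equiv1$. It is even in $x$ and in $y$.

As $\la\to0$ we have $\mathcal D\to|\tanh(z/2)|^2$, and the hypotheses of Lemma \ref{bif}(iii) hold with $t_n=0$. Since $V_t\equiv1$, system \eqref{sysS} does not depend on $t$. Hence $v=v_{t,\la}$ and $c=0$ for all $t$. The formula for $v_y$ follows from $\omega'(y)=-(\kappa^2+\beta^2)\cosh\beta y\sin\kappa y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jets}]
Take $\alpha=0$ and a small $\la>0$. A dot denotes the derivative at $q=0$ in a direction $q\in\mathbf Q$. The function $\phi=(\log V_t)^{\textstyle\cdot}=-2\Re q(\cdot+t)$ is harmonic, even in $y$ and exponentially decaying. By \eqref{auxS},
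$$-\Delta\dot v=\mu(\dot v+\phi-\dot c\,x\mathbf 1_\DD)\quad\text{in }S,\qquad\dot v=0\quad\text{on }\pa S.$$
We test this equation with $v_x$, which vanishes on $\pa S$ and satisfies $-\Delta v_x=\mu v_x=\mu_x$. This gives $\int_S\mu_x(\phi-\dot c\,x\mathbf 1_\DD)=0$, that is,
$$M(\la)\,\dot c=\int_S\mu\,\phi_x,\qquad M(\la)=-\int_\DD x\mu_x=8\pi-\int_{\pa\DD}(\pa_\nu p+x^2\mu).$$
The last expression shows that $M$ is smooth up to $\la=0$, with $M(0)=8\pi$.

By Green's formula and Lemma \ref{soliton}, $\int_S\mu\,\phi_x=8\int_\R\Lambda_\kappa(x)\phi_x(x,\pi/2)\,dx$. Hence
\begin{equation}\label{variation}
\dot c(t,\la)=\frac{16}{M(\la)}\int_\R\Lambda'_{\kappa(\la)}(x-t)\,\Re q(x+i\pi/2)\,dx.
\end{equation}
Both sides are smooth up to $\la=0$, so they have the same Taylor series at $(0,0)$.

We claim that, as $q$ ranges over $\mathbf Q$, the Taylor polynomial of degree $m$ of $\dot c$ takes all values. Since $M(0)\ne0$ and $\kappa'(0)\ne0$, we may drop the factor $16/M$ and use $(t,\kappa-1)$ as variables. If the claim fails, there is a non-trivial linear combination
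$$\sum_{a+b\le m}C_{ab}\,\pa_x^{a+1}\pa_\kappa^b\Lambda_\kappa\big|_{\kappa=1}\in L^1(\R)$$
which is orthogonal to all the functions $\Re q(x+i\pi/2)$. On the line $y=\pi/2$ we have $w=e^{i\vartheta}$ with $0<\vartheta<\pi$. So these functions are the cosine polynomials which vanish at $\vartheta=0$ and $\vartheta=\pi$, and they are dense in $C_0(\R)$. The linear combination must therefore vanish.

We now use the classical formula
$$\int_\R e^{isx}\Lambda_\kappa(x)\,dx=\frac{2\pi\sinh(\pi s/2)}{\sinh(\pi s/\kappa)}.$$
It yields polynomials $R_0,\dots,R_J$, with $R_J\ne0$, such that
$$\sum_{b=0}^JR_b(s)\,\pa_\kappa^b\Big(\frac1{\sinh(\pi s/\kappa)}\Big)\Big|_{\kappa=1}=0.$$
This is an identity between meromorphic functions of $s$. For each integer $l\ge1$, the function $1/\sinh(\pi s/\kappa)$ has a simple pole at $s=il\kappa$, which moves with $\kappa$. So its $b$-th derivative in $\kappa$, at $\kappa=1$, has a pole of order exactly $b+1$ at $s=il$. Thus $R_J(il)=0$ for every $l\ge1$, which is absurd. The claim is proved.

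Choose a finite-dimensional subspace of $\mathbf Q$ on which the linear map of the claim is an isomorphism. For $q$ in this subspace, let $\mathcal J_\alpha(q)$ be the Taylor polynomial of degree $m$ of $c(\cdot,\cdot\,;q,\alpha)$ at $(0,0)$. Then $\mathcal J_0(0)=0$ by Lemma \ref{soliton}, and $D\mathcal J_0(0)$ is invertible. Also $\mathcal J_\alpha\to\mathcal J_0$ by Lemma \ref{bif}(i). By degree theory, for all small $\alpha>0$ the image under $\mathcal J_\alpha$ of any given ball about $0$ contains a fixed neighborhood of $0$. In particular it contains $\sigma\Theta$ for some $\sigma>0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{const}]
Apply Proposition \ref{jets} to
$$\Theta(t,\la)=(t^2+\la^2)^{(m-K)/2}\prod_{l=1}^K(t-l\la),$$
and let $\Om=g(S)$ be the domain of Lemma \ref{domain}.

Its Robin function $\F$ satisfies $4\pi\F\circ g=2\log(2\cos y)+\log V$. This function is even in $y$. On the real axis its $x$-derivative is $c(x,0)=\sigma x^m+O(x^{m+1})$. Since $\log V$ is harmonic, its second $y$-derivative at $0$ is $-2-\pa_tc(0,0)<0$. So its Jacobian ideal is $(x^m,y)$, and $0$ is a critical point of $\F$ with Milnor number $m$.

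Let $\la>0$ be small. The small zeros of $c(\cdot,\la)$ satisfy $|t|\le C\la$, and $\la^{-m}c(\la s,\la)\to\sigma\Theta(s,1)$ in $C^1_{\rm loc}$. So there are exactly $K$ of them, namely $t_l=l\la+O(\la^2)$ for $l=1,\dots,K$. By Lemma \ref{bif}(ii), the functions $v_{t_l,\la}(\cdot-t_l)$ solve \eqref{strip} and give solutions in $\Om$ which blow up at $0$. They are distinct, because $t_l$ is the only small real critical point of the corresponding density.

Conversely, let $u_n$ blow up at $0$, and let $\xi_n$ be a maximum point of $u_n$. By Lemma \ref{complete}, $u_n=u_{\la_n,\xi_n}$ for large $n$. Likewise, the reflection of $u_n$ in the real axis is $u_{\la_n,\bar\xi_n}$. The points $\xi_n$ and $\bar\xi_n$ are critical points of $\F_{\la_n}$ on the same vertical line, and by \eqref{exp} the function $\F_{\la_n}$ is strictly concave on vertical segments near $0$. Hence $\xi_n=\bar\xi_n$, and $u_n$ is even in $y$.

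Let $v_n=u_n\circ g$, and let $t_n$ maximize $\la_nVe^{v_n}$ on $[-1,1]$. By Lemma \ref{Li} and elliptic estimates, the hypotheses of Lemma \ref{bif}(iii) hold. So $c(t_n,\la_n)=0$, and $u_n$ is one of the $K$ solutions above.
\end{proof}

\appendix
\section{Appendix: Counting critical points}

We first prove the upper bound used in Theorem \ref{count}(i). It is a form of the classical semicontinuity of multiplicity \cite{agv}, which we need for perturbations that are not smooth in the parameter.

\begin{lemma}\label{milnor}
Let $\F$ be smooth near $0\in\R^n$, with a critical point of Milnor number $m<\infty$ at $0$. Let $\F_k\to\F$ in $C^{m+1}$. Then it is impossible that each $\F_k$ has $m+1$ distinct critical points, all tending to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $p_0,\dots,p_m$, depending on $k$, are such points. Let $\mathbf P$ be the space of polynomials of degree at most $m$. Those which vanish at $p_0,\dots,p_m$ form a subspace $I_k$ of codimension $m+1$. Along a subsequence, $I_k$ converges to a subspace $I$ of the same codimension.

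For $\phi\in C^m$, the Kergin interpolant \cite{ke,mi} is
$$\mathcal K_k\phi(x)=\sum_{j=0}^m\int_{\{t_l\ge0,\ t_1+\dots+t_j\le1\}}D^j\phi\Big(p_0+\sum_{l=1}^jt_l(p_l-p_0)\Big)[x-p_0,\dots,x-p_{j-1}]\,dt.$$
It belongs to $\mathbf P$ and agrees with $\phi$ at $p_0,\dots,p_m$.

Let $a_1,\dots,a_n$ be polynomials. Then $\mathcal K_k\big(\sum_ia_i\pa_i\F_k\big)$ lies in $I_k$. By the formula above, it converges to the Taylor polynomial of degree $m$ of $\sum_ia_i\pa_i\F$, which therefore lies in $I$. So truncation maps $\R[[x]]/(\n\F)$ onto $\mathbf P/I$. The first space has dimension $m$ and the second has dimension $m+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
(a) Near $0$ we have $|z|^d\le C|\n f(z)|$. Moreover $\e^{-1}\n f(\e^{1/d}\,\cdot)\to\n P$ in $C^1_{\rm loc}$, and $\n P$ is proper. If $\eta$ is a regular value of $\n P$, Definition \ref{defreg} follows with $\gamma=1/d$, and so does the formula for $\nu(\eta)$.

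(b) By the splitting lemma, $f$ also has Milnor number $m\ge2$. By Nakayama's lemma, its Jacobian ideal contains all monomials of degree $m$. The same then holds for the Taylor polynomial $P$ of $f$ of degree $2m+1$. Hence $|z|^m\le C|\n P(z)|$ for small complex $z$, and $|z|^m\le C|\n f(z)|$ for small real $z$.

Thus $\n P$ is a proper holomorphic map from a complex neighborhood of $0$ onto a ball. Near $0$, its critical values lie in the zero set of a holomorphic function $D\not\equiv0$. Let $Q$ be the lowest homogeneous part of $D$, and suppose that $Q(\eta)\ne0$.

There is $c>0$ such that, for small $\e>0$, $D$ has no zeros in the complex ball of radius $4c\e$ about $\e\eta$. Over this ball $\n P$ is a covering, and its holomorphic inverse branches are bounded by $C\e^{1/m}$. Cauchy's estimates give
$$\|D^2P(z)^{-1}\|\le C\e^{1/m-1}\qquad\text{whenever }|\n P(z)-\e\eta|\le2c\e.$$
For real $z$ with $|z|\le C\e^{1/m}$, both $\n f-\n P$ and $D^2f-D^2P$ are $O(\e^2)$. So $\eta$ is regular with $\gamma=1/m$. The real zeros of $Q$ form the required cone.
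\end{proof}

\end{document}
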